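# A short proof that the Heawood graphs are excluded minors for 4-flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Winter proved that the 78 graphs obtained from $K_7$ and $K_{3,3,1,1}$ by ΔY and YΔ moves are excluded minors for the class of 4-flat graphs. We give a short proof, by an induction that counts the vertices whose deletion leaves a linklessly embeddable graph. It needs no computer, no drawings and no list of the family.

## 1. Introduction

For a graph $G$, let $X(G)$ be the 2-complex obtained by attaching a disc along every cycle. The graph is *4-flat* if $X(G)$ has a piecewise linear (PL) embedding in $\mathbb R^4$.

A *ΔY move* deletes the edges of a triangle and joins its three vertices to a new vertex. A *YΔ move* is the inverse operation, and a *move* is either of these. The *Heawood family* consists of the graphs obtained from $K_7$ or $K_{3,3,1,1}$ by moves. Its members are connected and have 21 or 22 edges.

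**Theorem** (Georgakopoulos–Winter [GW, Theorem 6.1]). *Every graph $G$ of the Heawood family is an excluded minor for the class of 4-flat graphs. That is, $G$ is not 4-flat, but all its proper minors are.*

### Previous work

Van der Holst [H] proved that these graphs are not 4-flat. He proved minimality for $K_7$ and $K_{3,3,1,1}$ and conjectured it for the rest of the family. Georgakopoulos and Winter gave two proofs of his conjecture.

- The first generates all 78 graphs by computer. It then checks that every $G-e$ and $G/e$ is *2-apex*, meaning planar after deleting at most two vertices.
- The second develops surgery on 2-complexes in $\mathbb R^4$ to show that ΔY moves preserve 4-flatness. This leaves the seven members of minimum degree at least 4, which are found by computer. Five of them are then checked with drawings, one edge orbit at a time.

A third proof can be assembled from the literature on 2-apex graphs. Mattman [M] and Barsotti and Mattman [BM] determined, by long case analyses, the graphs with at most 21 edges that are not 2-apex. Mattman and Pierce [MP, Proposition 2] deduced that all proper minors of the 78 graphs are 2-apex. Their deduction also uses the knotting results of [GMN] and an omitted verification for six graphs.

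### What is new

The contribution of this note is a simpler proof. It rests on two changes.

1. Instead of two vertices whose deletion leaves a planar graph, we look for one vertex whose deletion leaves a linklessly embeddable graph. This property of a vertex is unaffected by both kinds of move, as long as the vertex survives.
2. We bound the *number* of such vertices from below. The induction can then afford to create a new vertex, provided it removes two old ones.

What remains are short degree counts on 8, 9 and 10 vertices. The only members of the family that we examine are $K_7$ and $K_{3,3,1,1}$. No result of [GW], [M], [BM], [MP] or [GMN] is used.

Some ideas have precedents. The plan of first treating all graphs with at most 21 edges appears in [MP]. Lemma 1 is a two-sided analogue of [MP, Lemma 4], which goes back to Barsotti. Comparing minors across a move, as in Section 4, is standard; see [H, Lemma 1] and [GW, Lemma 6.3].

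## 2. Tools

Graphs are finite and simple. Thus contraction discards parallel edges, and a YΔ move is made only at a vertex whose three neighbours are pairwise nonadjacent. The end of Section 4 shows that neither convention loses anything.

To *eliminate* a vertex is to delete it and add all missing edges between its neighbours.

A graph is *flat* if it has a PL embedding in $\mathbb R^3$ in which every cycle bounds a disc whose interior misses the graph. This is equivalent to being linklessly embeddable [RST]. We use three standard facts ([RST]; see also [HLS]).

- **(F1)** Minors of flat graphs are flat.
- **(F2)** A graph that is planar after deleting at most one vertex is flat. In particular, graphs with at most five vertices are flat.
- **(F3)** Eliminating a vertex of degree at most 3 does not change whether a graph is flat.

Fact (F3) is the usual invariance of flatness under ΔY and YΔ moves, series and parallel reductions, and deletion of vertices of degree at most 1.

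Call a vertex $v$ of a graph $H$ *good* if $H-v$ is flat. We use two theorems of van der Holst [H], on which both proofs in [GW] also rely.

- **(V1)** Joining a new vertex to all vertices of a flat graph gives a 4-flat graph. Hence a graph with a good vertex is 4-flat.
- **(V2)** No graph of the Heawood family is 4-flat.

For convenience, the appendix gives a direct construction for (V1).

**Lemma 1.** *Let $H'$ arise from $H$ by eliminating a vertex $w$ of degree at most 3. A vertex $v\ne w$ is good in $H$ if and only if it is good in $H'$.*

*Proof.* Eliminating $w$ from $H-v$ gives $H'-v$. Apply (F3). ∎

Write $P_4$ for the path on four vertices. Subgraphs need not be induced.

**Lemma 2.** *A graph on seven vertices whose complement contains $P_4$ is flat.*

*Proof.* Delete a vertex outside the path. As $P_4$ is self-complementary, what remains is a subgraph of the join of $K_2$ and $P_4$, which is planar. Apply (F2). ∎

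**Lemma 3.** *A graph with eight vertices, at most 21 edges and minimum degree at least 4 has at least four good vertices.*

*Proof.* The complement has at least seven edges and maximum degree at most 3. If it contains $P_4$, the four vertices outside that path are good by Lemma 2.

Otherwise each component of the complement is a triangle or a star on one to four vertices. The number of its edges is 8 minus the number of stars, so there is at most one star. The components must therefore be two triangles and an edge, and the graph is $K_{3,3,2}$. Deleting one vertex from each part of size 3 leaves the planar graph $K_{2,2,2}$. By (F2), all six vertices of these parts are good. ∎

## 3. Graphs with at most 21 edges

Call a graph *exceptional* if it can be obtained from $K_7$ by moves and by adding isolated vertices. Exceptional graphs have exactly 21 edges. Let $\mathcal C$ be the class of non-exceptional graphs with at most 21 edges.

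The class $\mathcal C$ is closed under moves, since moves are reversible and preserve the number of edges. It is also closed under eliminating a vertex of degree at most 3. Indeed, such an elimination is a YΔ move, or deletes an isolated vertex, or lowers the number of edges.

**Proposition 4.** *Every nonempty $H\in\mathcal C$ has a good vertex. If $H$ has $n\ge7$ vertices, then it has at least $\max(1,\,11-n)$ good vertices.*

*Proof.* If $n\le6$, every vertex is good by (F2). If $n=7$, then $H\ne K_7$, so two vertices $a,b$ are nonadjacent. Deleting any two other vertices leaves a proper subgraph of $K_5$, which is planar. So the five vertices other than $a,b$ are good.

Let $n\ge8$ and use induction on $n$. If some vertex has degree at most 3, eliminate it and apply the induction hypothesis and Lemma 1. We may therefore assume that all degrees are at least 4. Then

$$0\le\sum_v(\deg v-4)\le 42-4n, \tag{1}$$

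so $n\le10$. Lemma 3 settles $n=8$. From now on $n\in\{9,10\}$, and $S$ denotes the set of vertices of degree 4.

**The reduction.** Suppose a triangle contains two vertices $x,y\in S$. Make a ΔY move on it, creating a vertex $w$. Now $x$ and $y$ are nonadjacent and have degree 3. Eliminate both.

The resulting graph lies in $\mathcal C$ and has $n-1$ vertices, so it has at least $12-n$ good vertices. At least $11-n$ of them differ from $w$. These are good in $H$, by Lemma 1 applied to each of the three steps. So we may assume:

$$\text{no triangle contains two vertices of } S. \tag{2}$$

It follows that

$$\text{every vertex } v \text{ with at least } n-6 \text{ neighbours in } S \text{ is good.} \tag{3}$$

Indeed, these neighbours are pairwise nonadjacent by (2), and they have degree 3 in $H-v$. Eliminating $n-6$ of them from $H-v$ leaves five vertices, so $H-v$ is flat.

**Ten vertices.** We need one good vertex. By (1), at most two vertices lie outside $S$. If none does, every vertex has four neighbours in $S$. Otherwise, a vertex outside $S$ has at least five neighbours, of which at least four lie in $S$. In both cases (3) applies.

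**Nine vertices.** We need two good vertices. By (1), $|S|\ge3$. Call a vertex *remote* if it forms an independent set with two other vertices that both lie in $S$.

*There are at least two remote vertices.* This is clear if $S$ is independent. Otherwise choose distinct $x,y,z\in S$ with $x$ adjacent to $y$. By (2), the sets $A=N(x)\setminus\{y\}$ and $B=N(y)\setminus\{x\}$ are disjoint triples.

- Suppose $z\in A\cup B$, say $z\in B$. By (2), $z$ has no neighbour in $B$. So each of the other two vertices of $B$ forms an independent set with $x,z$.
- Suppose $z\notin A\cup B$. Having degree 4, $z$ is nonadjacent to at least two vertices of $A\cup B$. Each of them forms an independent set with $y,z$ if it lies in $A$, and with $x,z$ if it lies in $B$.

If two remote vertices have degree at least 6, then by (1) at most two further vertices lie outside $S$. Each of the two remote vertices then has at least three neighbours in $S$, and both are good by (3).

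Otherwise there is an independent triple $\{u,x,z\}$ with $x,z\in S$ and $\deg u\le5$. As $u$ has at least three non-neighbours, it has a non-neighbour $b\notin\{x,z\}$. As $z$ has four non-neighbours, it has a non-neighbour $a\notin\{x,u,b\}$. Thus $a,z,u,b$ is a path in the complement of $H-x$.

Let $v\in N(x)\setminus\{a,b\}$; there are at least two choices. In $H-v$ the vertex $x$ has degree 3. Eliminating it adds no edge at $z$ or $u$, because they are not adjacent to $x$. We obtain a graph on seven vertices whose complement still contains the path $a,z,u,b$. By Lemma 2 and (F3), $v$ is good. ∎

**Corollary 5.**

(a) *Every nonempty graph with at most 20 edges has a good vertex.*

(b) *Let $H$ have at most 21 edges, and let $H'$ arise by eliminating a vertex of degree 3. Then $H$ has a good vertex if and only if $H'$ has one.*

*Proof.* Part (a) is contained in Proposition 4. In (b), a good vertex of $H'$ is good in $H$ by Lemma 1. Conversely, suppose $H$ has a good vertex. Then $H$ is 4-flat by (V1), so it is not exceptional by (V2). Hence $H$, and therefore $H'$, lies in $\mathcal C$, and Proposition 4 applies. ∎

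## 4. Proof of the Theorem

We show that every graph $G$ of the Heawood family has the following property:

$$\text{for every edge } e, \text{ both } G-e \text{ and } G/e \text{ have a good vertex.} \tag{$*$}$$

**The two generators.** For $K_7$, use Corollary 5(a). For $G=K_{3,3,1,1}$, Lemma 3 applies to every $G-e$. Every edge of $G$ lies in a triangle, so $G/e$ has at most 20 edges and Corollary 5(a) applies.

**Invariance under moves.** Let $G_\Delta$ have at most 22 edges. Let $G_Y$ arise from it by a ΔY move on a triangle $xyz$, with new vertex $w$.

Let $e$ be an edge common to both graphs. It does not join two of $x,y,z$, so $w$ has degree 3 in both $G_Y-e$ and $G_Y/e$. Eliminating $w$ turns these graphs into $G_\Delta-e$ and $G_\Delta/e$, respectively. By Corollary 5(b), this does not affect the existence of a good vertex.

Up to permuting $x,y,z$, four minors remain.

- The graphs $G_Y/wz$ and $G_\Delta-xy$ are isomorphic.
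- The graph $G_\Delta/xy$ has at most 20 edges, so it has a good vertex.
- Eliminating $w$ from $G_Y-wz$ leaves at most 20 edges. So $G_Y-wz$ has a good vertex, by Corollary 5(a) and Lemma 1.

Thus $G_\Delta$ satisfies $(*)$ if and only if $G_Y$ does. Hence $(*)$ holds throughout the Heawood family.

**Conclusion.** Let $G$ be in the family. It is not 4-flat, by (V2). Since $G$ has no isolated vertices, every proper minor of $G$ is a minor of some $G-e$ or $G/e$.

By (F1), having a good vertex passes to nonempty minors. If the good vertex is deleted, the minor is flat, and otherwise its image is good. So every nonempty proper minor of $G$ has a good vertex, and is 4-flat by (V1). ∎

### The two conventions

*Minors may keep loops and parallel edges.* Let $M$ be such a nonempty proper minor. Its underlying simple graph $M_0$ has a good vertex. Subdivide every edge of $M$ twice to get a simple graph $M'$. Eliminating the subdivision vertices gives $M_0$, so $M'$ has a good vertex by Lemma 1. Since $X(M')$ is a subdivision of $X(M)$, the multigraph $M$ is 4-flat.

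*The restriction on YΔ moves never applies within the family.* Suppose a member $G$ had a vertex $w$ of degree 3 with adjacent neighbours $x,y$. Eliminating $w$ from $G$ or from $G-xy$ gives the same graph, which has a good vertex by $(*)$ and Corollary 5(b). By Lemma 1, $G$ would have a good vertex, contradicting (V1) and (V2).

## Appendix: a construction for (V1)

This is [H, Theorem 2], and the idea of lifting discs to different heights is van der Holst's.

Let $J$ be flatly embedded in $\mathbb R^3=\mathbb R^3\times\{0\}\subset\mathbb R^4$. Place the new vertex $v$ at $(0,0,0,-2)$. For each vertex $a$ of $J$, draw the edge $av$ as $\{a\}\times[-1,0]$ followed by the segment from $(a,-1)$ to $v$.

Choose a PL function $h\colon\mathbb R^3\to[0,1]$ with zero set $J$. For $D\subset\mathbb R^3$, put $D^t=\{(p,t\,h(p)):p\in D\}$. Sets lifted with different values of $t$ meet only in $J$. Fill each cycle of $J$ by lifting its disc, using a different $t>0$ for each cycle.

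The cycles through $v$ correspond to the paths $R_1,\dots,R_k$ of $J$ with at least one edge. For $i=1,\dots,k$ in turn, take a thin strip along $R_i$. More precisely, take a PL disc $D_i\subset\mathbb R^3$, bounded by $R_i$ and an arc $Q_i$ with the same ends, that meets the graph $J\cup Q_1\cup\dots\cup Q_{i-1}$ only in $R_i$.

Fix $0>t_1>\dots>t_k>-1$. Fill the $i$-th cycle with the disc formed by three pieces:

- the lifted strip $D_i^{t_i}$;
- the wall $W_i=\{(p,s):p\in Q_i,\ -1\le s\le t_i\,h(p)\}$;
- the cone from $v$ over $Q_i\times\{-1\}$.

Distinct arcs $Q_i$ meet only at their ends, so distinct walls and distinct cones meet only in the embedded graph. Away from $J$, the wall $W_j$ misses $D_i^{t_i}$ whenever $j\ne i$. For $j<i$ this follows from the choice of $D_i$, and for $j>i$ the wall lies strictly lower. So the discs give a PL embedding of the whole complex. ∎
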